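\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ALBOid}{\ensuremath{\mathcal{ALBO}^{\id}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\rl}[3]{\text{(#1)}\ \dfrac{#2}{#3}}

\title{Depth-First Tableau Search Decides Description Logics\\ with Full Role Negation and Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The description logic \ALBOid{} has Boolean operators on concepts and roles, role inverse, the identity role and singleton concepts. Schmidt and Tishkovsky gave a tableau calculus with unrestricted blocking for this logic, and proved that every open tableau has some finite open branch. They asked whether a strategy can make the left-most open branch finite, and whether depth-first left-to-right search decides the logic without using a bound on the size of models. We answer both questions positively. We define a polynomial-time rule selection strategy under which the left-most open branch has length $2^{O(n)}$, where $n$ is the length of the input, and every branch visited before it closes within $2^{2^{O(n)}}$ steps. The rules and the order of their alternatives are unchanged. Up to a polynomial in place of $n$, no strategy can improve either bound.
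\end{abstract}

\section{Introduction}

Tableau provers usually search depth-first. They keep one branch in memory, try the alternatives of a rule from left to right, and backtrack after a clash. On a satisfiable input such a search stops only if the left-most open branch is finite. In the presence of role negation this can fail for very simple concepts. Consider
\[
\Box\bigl(\exists Q.\top\ \sqcap\ \neg\exists(Q\sqcap Q^{-1}).\top\ \sqcap\ \neg\exists\neg Q.\bot\bigr),
\]
where $\Box$ is the universal modality. The concept says that $Q$ is serial and asymmetric, so a cycle of three elements is a model. Its last conjunct is valid, but it makes a tableau procedure split on every pair of individuals, and the left alternative puts a $Q$-link between them. Suppose that these splits are made for each new individual straight away, from the older individuals towards the new one. Then every older individual becomes a $Q$-predecessor of the new one, and none of them can serve as its successor. The search builds an infinite linear order and never backtracks.

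We study this problem for \ALBOid, a logic with the expressive power of two-variable first-order logic with equality. Mortimer~\cite{Mor} proved the finite model property for that fragment, and Gr\"adel, Kolaitis and Vardi~\cite{GKV} proved an exponential bound on model size. Satisfiability is \textsf{NExpTime}-complete, and hardness holds already for Boolean modal logic~\cite{LS}. A decision procedure based on resolution is given in~\cite{NP}.

The closest earlier work is that of Schmidt and Tishkovsky~\cite{ST}, which extends~\cite{ST07}. Their tableau calculus contains the \emph{unrestricted blocking} rule, a case split on whether two individuals are equal. They prove that the calculus is sound and complete, and that every tableau for a satisfiable concept has \emph{some} finite open branch. To find that branch they use breadth-first search, iterative deepening, or a cut-off computed from the model bound of~\cite{GKV}. Blocking by equality has been carried over to other logics and to model generation~\cite{BS,ST08,SW}. An example with an infinite left-most open branch is credited in~\cite{ST} to Reker~\cite{Rek}.

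Two questions are left open in~\cite[Section~9]{ST}. Can a strategy force the left-most open branch to be finitely bounded? Does depth-first left-to-right search give a decision procedure if the model bound is not used? To our knowledge neither has been answered since. We prove the following for inputs of length $n$.
\begin{itemize}
\item There is a strategy under which the \emph{left-most} open branch is finite, and in fact has length $2^{O(n)}$. The strategy only chooses the next rule application. It needs polynomial time for this, and it makes no satisfiability tests.
\item Under the same strategy, every branch to the left of that branch closes within $2^{2^{O(n)}}$ steps. So does every branch for an unsatisfiable input. Plain depth-first search is therefore a decision procedure.
\item Both bounds are essentially optimal. In particular, there are unsatisfiable concepts for which every closed tableau has a doubly exponential branch.
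\end{itemize}

The example suggests postponing the splits on pairs, so that old individuals stay available as witnesses. The difficulty is that all splits must be made in the end, and the last of them may reveal an existential restriction for which no witness is left. Our strategy makes a small number of splits first and uses them to predict the results of the others. From each wrong prediction it learns a test that tells individuals apart. We show that only exponentially many predictions can be wrong.

Sections~\ref{s:syntax} and~\ref{s:calculus} recall the logic and the calculus, and Section~\ref{s:strategy} defines the strategy. Section~\ref{s:complete} bounds the closed branches and Section~\ref{s:term} the left-most open branch. The main theorem is stated in Section~\ref{s:dfs}. Lower bounds are proved in Section~\ref{s:lower}, and Section~\ref{s:disc} discusses the results and the origins of the methods.

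\section{Syntax and Semantics of \ALBOid}\label{s:syntax}

Concepts and roles are built from concept symbols $A$, role symbols $Q$ and individuals $o$:
\[
D,E ::= A\mid\{o\}\mid\neg D\mid D\sqcup E\mid\exists R.D,
\qquad
R,R' ::= Q\mid\id\mid R^{-1}\mid\neg R\mid R\sqcup R'.
\]
An interpretation has a non-empty domain and assigns subsets, binary relations and elements to the three kinds of symbols. The operators $\neg$, $\sqcup$ and ${}^{-1}$ denote complement, union and converse, $\id$ denotes equality, and $\{o\}$ denotes the singleton of the value of $o$. An element $d$ belongs to $\exists R.D$ iff $(d,e)$ is in $R$ for some $e$ in $D$. Such an $e$ is a \emph{witness} of $\exists R.D$ for $d$. We use the abbreviations $\top=A\sqcup\neg A$, $\bot=\neg\top$, $\forall R.D=\neg\exists R.\neg D$ and $\Box D=\forall(U\sqcup\neg U).D$, where $U$ is a reserved role symbol. Intersection is defined by De Morgan's law. Knowledge bases can be internalised~\cite[Section~2]{ST}, so it is enough to treat concept satisfiability.

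Fix an input concept $C$ of length $n$. As in~\cite{ST}, we assume that inverses have been pushed inwards, so that they apply to role symbols only. Let $\Gamma$ consist of the subconcepts of $C$ and of all $\exists R'.D$ such that $\exists R.D$ is a subconcept of $C$ and $R'$ is a subrole of $R$. This set is closed under subconcepts. Its members correspond to distinct symbol occurrences in $C$, so $|\Gamma|\le n$. Put $\Gamma^\pm=\Gamma\cup\{\neg D\mid D\in\Gamma\}$.

The \emph{type} $\tp(d)$ of an element $d$ is the set of concepts in $\Gamma$ that it satisfies. There are at most $t=2^n$ types. An element is a \emph{king} if no other element of the interpretation has its type.

Let $d\ne e$ and $d'\ne e'$ be elements, possibly of two different interpretations. We say that $(d,e)$ \emph{imitates} $(d',e')$ if the same role symbols hold of $(d,e)$ as of $(d',e')$, and the same hold of $(e,d)$ as of $(e',d')$. The same is then true of all roles.

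\section{Tableau Calculus}\label{s:calculus}

Figure~\ref{f:rules} lists the rules of~\cite{ST}. The rule ($\exists$) introduces a fresh individual $w$ and is not applied when $D$ is a singleton. No rule is applied twice to the same premises on a branch. The children of a node are ordered as the alternatives are displayed. A branch is \emph{closed} if ($\bot$) has been applied on it, and \emph{open} otherwise. Individuals are ordered by age, and unrestricted blocking comes with two conditions.
\begin{itemize}
\item[(c1)] Once an individual has been equated with an older one, ($\exists$) is no longer applied to its assertions.
\item[(c2)] From some node of each open branch onwards, ($\exists$) is applied only when (ub) has been exhausted.
\end{itemize}

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{ll}
\rl{$\bot$}{u:D,\ \ u:\neg D}{\bot} & \rl{$\neg\neg$}{u:\neg\neg D}{u:D}\\
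\rl{$\sqcup$}{u:D\sqcup E}{u:D\ \mid\ u:E} & \rl{$\neg\sqcup$}{u:\neg(D\sqcup E)}{u:\neg D,\ \ u:\neg E}\\
\rl{$\exists$}{u:\exists R.D}{u:\exists R.\{w\},\ \ w:D} & \rl{$\neg\exists$}{u:\neg\exists R.D,\ \ u:\exists R.\{v\}}{v:\neg D}\\
\rl{sym}{u:\{v\}}{v:\{u\}} & \rl{$\neg$sym}{u:\neg\{v\}}{v:\neg\{u\}}\\
\rl{mon}{u:\{v\},\ \ v:D}{u:D} & \rl{refl}{u:D}{u:\{u\}}\\
\rl{$\exists\sqcup$}{u:\exists(R\sqcup R').\{v\}}{u:\exists R.\{v\}\ \mid\ u:\exists R'.\{v\}} &
\rl{$\neg\exists\sqcup$}{u:\neg\exists(R\sqcup R').D}{u:\neg\exists R.D,\ \ u:\neg\exists R'.D}\\
\rl{$\exists^{-1}$}{u:\exists R^{-1}.\{v\}}{v:\exists R.\{u\}} &
\rl{$\neg\exists^{-1}$}{u:\neg\exists R^{-1}.D,\ \ v:\exists R.\{u\}}{v:\neg D}\\
\rl{$\exists\neg$}{u:\exists\neg R.\{v\}}{u:\neg\exists R.\{v\}} &
\rl{$\neg\exists\neg$}{u:\neg\exists\neg R.D,\ \ v:\{v\}}{u:\exists R.\{v\}\ \mid\ v:\neg D}\\
\rl{$\exists\id$}{u:\exists\id.\{v\}}{u:\{v\}} & \rl{$\neg\exists\id$}{u:\neg\exists\id.D}{u:\neg D}\\
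\rl{ub}{u:\{u\},\ \ v:\{v\}}{u:\{v\}\ \mid\ u:\neg\{v\}} &
\end{array}
\]
\caption{The calculus of Schmidt and Tishkovsky.}\label{f:rules}
\end{figure}

The \emph{initial} individuals are a fresh individual $a_0$ and those occurring in $C$. There are at most $n$ of them. The root contains $a_0:C$, and $o:\{o\}$ for each initial $o$.\footnote{The valid assertions $o:\{o\}$ are not in the root in the arXiv version of~\cite{ST}. They are needed for completeness, whatever the strategy. Without them the unsatisfiable concept $\exists Q.\{o\}\sqcap\Box\neg\exists Q^{-1}.\top$ has an open tableau, because nothing is ever asserted of $o$.} A \emph{strategy} maps each path from the root to the next rule application, and so determines the tableau.

Inspection of the rules shows that every assertion has at least one of three forms:
\begin{itemize}
\item a \emph{concept assertion} $u:D$ with $D\in\Gamma^\pm$;
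\item an \emph{equality} $u:\{v\}$ or \emph{inequality} $u:\neg\{v\}$;
\item a \emph{link assertion} $u:\exists R.\{v\}$ or $u:\neg\exists R.\{v\}$ \emph{between} $u$ and $v$, where $R$ is a role occurring in $C$.
\end{itemize}
A link assertion of this form can be a concept assertion only if $v$ is initial.

\section{A Rule Selection Strategy}\label{s:strategy}

We first describe four operations and then arrange them in rounds. All bookkeeping is local to a branch. The rule ($\bot$) is applied as soon as it is applicable, and this ends the branch.

\paragraph{Placing.}
Each individual $w$ is placed when it first appears. The initial ones are placed at the start, in order of age. We derive $w:\{w\}$ and apply (ub) to $w$ and the existing \emph{representatives} $b$, oldest first, until a left alternative $w:\{b\}$ is taken. In that case we put $[w]=b$. If this never happens, $w$ becomes a representative and $[w]=w$.

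\paragraph{Settling.}
The strategy maintains a growing symmetric relation of \emph{joined} representatives. Every representative is joined to itself and to all initial representatives. To settle is to apply all rules other than ($\exists$) exhaustively, except that ($\neg\exists\neg$) is applied to $u:\neg\exists\neg R.D$ and $v:\{v\}$ only if $[u]$ and $[v]$ are joined. This takes finitely many steps. If no clash arises, the resulting node $S$ is \emph{settled}. By (ub) and the equality rules, a settled node has the following property.
\begin{itemize}
\item[(S1)] $S$ contains $u:\{v\}$ iff $[u]=[v]$, it contains $u:\neg\{v\}$ iff $[u]\neq[v]$, and it contains $u:D$ iff it contains $[u]:D$.
\end{itemize}

The \emph{profile} $\lambda(a)$ of a representative $a$ consists of all $D\in\Gamma^\pm$ with $a:D$ on the branch, together with a \emph{flag} $\neg\exists\neg R.\{*\}$ for each $R$ such that some $a:\neg\exists\neg R.\{v\}$ is on the branch. Flags are needed because these link assertions are premises of ($\neg\exists\neg$) too. A profile can only grow, it does so at most $3n$ times, and there are at most $p=2^{3n}$ profiles.

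\paragraph{Expanding.}
An assertion $a:\exists R.D$ is \emph{pending} if $a$ is a representative, $D$ is not a singleton, and ($\exists$) has not been applied to it. To expand $a$ is to apply ($\exists$) to such an assertion, place the fresh individual $w$, join $a$ to $[w]$, and settle. If $w$ becomes a representative, we call $a$ its \emph{creator}. Each representative is expanded at most $n$ times.

We record the expansion by an arrow from $a$ to $[w]$. The \emph{level} of a representative is its distance from the initial representatives along arrows. The set $X_j$ of representatives of level at most $j$ grows along a branch, and always $|X_j|\le n(n+1)^j$.

\paragraph{Probing.}
Let $a,b$ be unjoined representatives in a settled node, and let $\sigma\subseteq\lambda(a)$ and $\tau\subseteq\lambda(b)$. The \emph{probe} of $(a,b)$ with \emph{parameters} $(\sigma,\tau)$ joins $a$ and $b$ and proceeds as follows.
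\begin{enumerate}
\item For each role $R$ such that $\sigma$ contains a concept or flag beginning with $\neg\exists\neg R$, apply ($\neg\exists\neg$) once, to some assertion $a:\neg\exists\neg R.D$ and to $b:\{b\}$. The left conclusion is $a:\exists R.\{b\}$, whichever $D$ is used. Then do the same for $\tau$, with $a$ and $b$ exchanged.
\item Apply ($\exists\sqcup$), ($\exists^{-1}$), ($\exists\neg$) and ($\neg\exists\sqcup$) exhaustively to the resulting link assertions between $a$ and $b$.
\end{enumerate}
These applications are made in a fixed order that depends on the roles and on the positions of $a$ and $b$ in the pair, but not on their names. The \emph{outcome} of the probe is the sequence of left and right alternatives taken. Every probe is followed by settling. A probe is \emph{full} if its parameters are $(\lambda(a),\lambda(b))$. It is \emph{quiet} if no profile changes during the probe and the subsequent settling.

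These operations maintain a second property of settled nodes.
\begin{itemize}
\item[(S2)] If there is a link assertion between $u$ and $v$, then $[u]$ and $[v]$ are joined.
\end{itemize}
Indeed, a link assertion is a concept assertion, or comes from ($\exists$) or ($\neg\exists\neg$), or is derived from a link assertion for the same pair of representatives.

\paragraph{Rounds.}
After the initial individuals have been placed, the strategy runs in rounds $r=1,2,\dots$. A round has an \emph{opening}, in which all existing representatives are joined and the node is settled. These representatives are \emph{old} in the round, and those created later in it are \emph{new}.

Two records are carried from round to round, both empty at first. Some old representatives $x$ are \emph{testers}, and each tester has fixed parameters $(\sigma_x,\tau_x)$ with $\sigma_x\subseteq\lambda(x)$. Some pairs of testers are \emph{separated}.

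Every unjoined pair contains a new representative $w$. If its other member is a tester $x$, we order the pair as $(w,x)$. Otherwise we put the older member first. So the second member is always a tester or new. After the opening, the strategy repeatedly performs the first possible step from the following list, with ties broken in any fixed way.
\begin{itemize}
\item[(E)] Expand a representative of least level among those with a pending assertion.
\item[(T)] For a tester $x$ and a new $w$ that are unjoined and satisfy $\lambda(w)=\tau_x$, probe $(x,w)$ with parameters $(\sigma_x,\tau_x)$.
\item[(P)] Make a full probe of an unjoined pair that is not covered.
\item[(F)] Make a full probe of an unjoined pair that is covered.
\end{itemize}
Here $(a,b)$ is \emph{covered} by $b'$ if $b'$ resembles $b$ and, earlier in this round, a (P) step made a quiet probe of $(a,b')$ whose parameters are the present profiles $(\lambda(a),\lambda(b))$. Two testers \emph{resemble} each other unless they are separated. Two new representatives resemble each other if at most $2n$ testers have been probed against both in (T) steps with different outcomes. A tester never resembles a new representative.

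If no step is possible, the branch is finished. Round $r$ ends after a step in each of the following cases.
\begin{itemize}
\item[(r1)] The round has created $r^2$ representatives.
\item[(r2)] The step expanded a tester or changed the profile of a tester.
\item[(r3)] The step was an (F) step and was not quiet. We call this a \emph{failure}.
\end{itemize}
Suppose a failure occurs on $(a,b)$, covered by $b'$. If $b$ is a tester, then $b$ and $b'$ become separated. Otherwise $a$, which by the ordering of pairs is not yet a tester, becomes one and receives the parameters of the failed probe. This completes the definition of the strategy.

A quiet (F) step creates no pending assertion, enables no (T) step and leaves covered pairs covered. Hence \emph{the (F) steps of a round come after all its other steps}.

\begin{lemma}\label{l:fair}
Every round is finite. At the end of round $r$ there are at most $n+r^3$ representatives, and the length of the path is polynomial in $n$ and $r$. Every open branch satisfies (c1) and (c2) and is fully expanded subject to (c1).
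\end{lemma}

\begin{proof}
The bound on representatives follows from (r1). Each representative accounts for at most $n$ fresh individuals. The numbers of assertions and of rule applications are polynomial in $n$ and the number of individuals. Each step applies ($\exists$) or joins a pair, so rounds are finite. Conditions (c1) and (c2) hold because ($\exists$) is applied only to representatives in settled nodes.

A finite open branch ends with all pairs joined and nothing pending. An infinite branch has infinitely many openings, so every instance of a rule other than ($\exists$) is eventually applied. While an assertion of a member of $X_j$ is pending, each round starts by expanding a member of $X_j$. This can happen only finitely often, so the assertion does not stay pending.
\end{proof}

\section{Soundness and Completeness}\label{s:complete}

The rules are sound: a satisfiable node that is not a leaf has a satisfiable child, and no satisfiable node contains a clash. Depth-first search needs a strong form of completeness, since it must leave every subtree with an unsatisfiable root. In this section we bound the height of such subtrees.

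Let $S$ be a settled node in which all pairs are joined. Define an interpretation $\I(S)$ on the representatives. An individual $u$ denotes $[u]$. A representative $a$ is in $A$ iff $a:A\in S$. A pair $(a,b)$ is in $Q$ iff $u:\exists Q.\{v\}\in S$ for some $u,v$ with $[u]=a$ and $[v]=b$. The next lemma is the part concerning roles of the completeness lemma in~\cite[Section~5]{ST}. We repeat the argument because $S$ may have pending assertions.

\begin{lemma}\label{l:roles}
\begin{enumerate}
\item[(a)] If $u:\exists R.\{v\}\in S$, then $([u],[v])\in R^{\I(S)}$.
\item[(b)] If $([u],[v])\in R^{\I(S)}$ and $u:\neg\exists R.D\in S$, then $v:\neg D\in S$.
\end{enumerate}
Consequently all link assertions of $S$ are true in $\I(S)$.
\end{lemma}

\begin{proof}
We use simultaneous induction on $R$, and (S1) to pass between equal individuals. For $Q$ the claims follow from the definition and ($\neg\exists$). For $Q^{-1}$ use ($\exists^{-1}$) and ($\neg\exists^{-1}$), for $\id$ use ($\exists\id$) and ($\neg\exists\id$), and for unions use ($\exists\sqcup$) and ($\neg\exists\sqcup$).

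Let $R=\neg R'$. In (a), the rule ($\exists\neg$) gives $u:\neg\exists R'.\{v\}$. If $([u],[v])$ were in $R'$, then (b) for $R'$ would give $v:\neg\{v\}$, a clash. In (b), the rule ($\neg\exists\neg$) has been applied to $u$ and $v$. Its left conclusion is excluded by (a) for $R'$, so $v:\neg D\in S$.

Finally, a false assertion $u:\neg\exists R.\{v\}$ would give $v:\neg\{v\}$ by (b).
\end{proof}

\begin{lemma}\label{l:model}
Suppose no member of $X_{k+4p+1}$ has a pending assertion in $S$. Then the set of assertions of $S$ whose individuals are all represented in $X_k$ is satisfiable. If nothing at all is pending, $\I(S)$ is a model of $S$.
\end{lemma}

\begin{proof}
Let $\nu_j$ be the sum, over all profiles, of the number of members of $X_j$ with that profile, where each number is truncated at $2$. The sequence $\nu_j$ is non-decreasing and bounded by $2p$. So $\nu_j=\nu_{j+2}$ for some $j\in\{k,k+2,\dots,k+4p\}$. Call a member of $X_{j+2}$ \emph{single} if no other member has its profile. By the choice of $j$, all single members lie in $X_j$, and the profile of any other member occurs at least twice in $X_j$. If $o$ occurs in $C$, then $[o]$ is single by (S1).

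For $a\in X_{j+1}$ and $\exists R.D\in\lambda(a)$ we fix a \emph{target} $b\in X_{j+2}$ with $(a,b)\in R^{\I(S)}$ and $D\in\lambda(b)$. It is $[o]$ if $D=\{o\}$, and the representative obtained in the expansion otherwise. Targets of members of $X_j$ lie in $X_{j+1}$.

We extend the restriction of $\I(S)$ to $X_{j+1}$ to an interpretation $\J$. Each element $d$ of $\J$ has an \emph{origin} $\pi(d)\in X_{j+1}$, from which it takes its profile, its concept symbols and the roles of $(d,d)$. Members of $X_{j+1}$ are their own origins. The other elements and pairs are defined as follows.
\begin{enumerate}
\item Recursively, take an element $d$ whose origin is not single, and a target $b\ne\pi(d)$ of $\pi(d)$ that is not single. Add an element $e$ whose origin is a member of $X_j$ with the profile of $b$. Let $(d,e)$ imitate $(\pi(d),b)$.
\item For each added element $e$ and each single $b$, let $(e,b)$ imitate $(\pi(e),b)$.
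\item Let each remaining pair of distinct elements imitate a pair of distinct representatives with the same profiles. Such a pair exists, since neither origin is single.
\end{enumerate}
The three clauses concern disjoint sets of pairs, and none concerns a pair inside $X_{j+1}$.

We show by induction on the length of $E\in\Gamma^\pm$ that $d\in E^\J$ whenever $E$ is in the profile of $d$. For concept symbols, singletons and their negations, use that $S$ has no clash and that each $[o]$ is single. The Boolean cases hold because $S$ is settled. Every pair in $\J$ has the same roles as a pair of representatives with the same profiles, so Lemma~\ref{l:roles}(b) settles the case $\neg\exists R.D$. For $\exists R.D$, let $b$ be the target of $\pi(d)$. If $b=\pi(d)$, then $d$ is its own witness. If $b$ or $\pi(d)$ is single, then $b$ is a witness. Otherwise clause~1 supplies one.

Equalities, inequalities and link assertions over $X_k$ hold in $\J$ because they hold in $\I(S)$. If nothing is pending, the same induction applies directly to $\I(S)$.
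\end{proof}

\begin{theorem}[Completeness]\label{t:closed}
Let $S_0$ be an unsatisfiable node with $k$ individuals, reached no later than round $r_0$. Then every branch through $S_0$ is closed, and it closes no later than round
\[
r_0+1+n^2(n+1)^{k+4p+1}.
\]
\end{theorem}

\begin{proof}
Put $\ell=k+4p+1$. Every non-initial individual comes from the expansion of an older one. So the individuals of $S_0$, once placed, are represented in $X_k$. By Lemma~\ref{l:model}, every later settled node with all pairs joined has a pending assertion in $X_\ell$. Hence the branch cannot finish open. Also, each later round either closes the branch in its opening or starts by expanding a member of $X_\ell$. There are at most $n\cdot n(n+1)^\ell$ such expansions on a branch.
\end{proof}

\section{Termination on the Left-Most Open Branch}\label{s:term}

Let $C$ be satisfiable, and let $\B$ be the branch that always continues to the left-most satisfiable child. It is open, and by Theorem~\ref{t:closed} all branches to its left are closed. So $\B$ is the left-most open branch. Throughout this section, all probes, steps and rounds are those of $\B$.

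Whether or not $\B$ is finite, it has a model by first-order compactness. In any such model $u$ and $[u]$ denote the same element, and distinct representatives denote distinct elements. We identify representatives with the elements they denote. An element $e$ is a \emph{sole witness} for $d$ if it is the only witness for $d$ of some concept in $\Gamma$. An element has at most $n$ sole witnesses.

\begin{lemma}\label{l:kings}
$\B$ has a model in which every representative that is a sole witness for another representative is a king.
\end{lemma}

\begin{proof}
Take any model of $\B$. For each element $e$ that is not a king, choose $e^\circ\ne e$ of the same type, and add a twin $e^*$. Let $\pi$ map each twin to its original and fix the original elements. A twin takes its concept symbols and the roles of $(e^*,e^*)$ from $e$. If $\pi(d)\ne\pi(e)$, let $(d,e)$ imitate $(\pi(d),\pi(e))$. Let $(e,e^*)$ imitate $(e,e^\circ)$.

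By induction on concepts in $\Gamma$, each $d$ has the type that $\pi(d)$ had. Singletons are preserved because kings have no twins. An existential restriction does not become true, since every pair has the roles of an original pair with the same types. It does not become false, since a witness $e\neq\pi(d)$ for $\pi(d)$ is a witness for $d$, and $d$ is its own witness if $\pi(d)$ is. So we still have a model of $\B$. If an original element $e$ is a witness for another original element and is not a king, then $e^*$ is a second witness.
\end{proof}

Fix such a model $\M$. Types, kings and sole witnesses refer to $\M$ from now on. The strategy has no access to them. A pair of distinct representatives is \emph{critical} if one is a sole witness for the other. By Lemma~\ref{l:kings}, every critical pair contains a king.

\begin{lemma}\label{l:retype}
Let $(a,b)$ be a pair of distinct representatives that is not critical. Let $a'\ne b'$ be elements with $\tp(a')=\tp(a)$ and $\tp(b')=\tp(b)$. Obtain $\M'$ from $\M$ by making $(a,b)$ imitate the pair $(a',b')$ of $\M$. Then all elements keep their types. Hence all assertions of $\B$ are true in $\M'$, except possibly link assertions between individuals represented by $a$ and by $b$.
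\end{lemma}

\begin{proof}
We use induction on concepts in $\Gamma$. Only $\exists R.D$ at $a$ needs attention, and symmetrically at $b$. If it holds in $\M$, then $a$ has a witness other than $b$, and this remains a witness. If it fails in $\M$, the only possible witness in $\M'$ is $b$. But then $b'$ is a witness for $a'$ in $\M$, which contradicts $\tp(a')=\tp(a)$.
\end{proof}

The next two lemmas use the fact that $\B$ takes a right alternative only when the left one is unsatisfiable.

\begin{lemma}\label{l:reuse}
Suppose that $a$ is not a king and that an expansion of $a$ creates the representative $w$. Then, before this expansion, $a$ was joined to every existing representative of type $\tp(w)$.
\end{lemma}

\begin{proof}
Suppose $b$ has this type and was not joined to $a$. Then $b\ne a$ and $b$ is not a king, so $(a,b)$ is not critical. Let $S$ be the settled node before the expansion. When (ub) is applied to $w$ and $b$, the node consists of $S$, the assertions $a:\exists R.\{w\}$, $w:D$ and $w:\{w\}$, and inequalities between $w$ and representatives older than $b$. Make $(a,b)$ imitate $(a,w)$. By (S2) and Lemma~\ref{l:retype}, $S$ remains true. Now let the individual $w$ denote $b$. The remaining assertions of the node are true, and so is $w:\{b\}$. Thus $\B$ takes the left alternative, and $w$ does not become a representative.
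\end{proof}

\begin{lemma}\label{l:det}
Suppose that $(a,b)$ and $(a',b')$ are probed with the same parameters, that neither pair is critical, and that $\tp(a)=\tp(a')$ and $\tp(b)=\tp(b')$. Then the two outcomes are equal.
\end{lemma}

\begin{proof}
Otherwise consider the first difference. By symmetry, assume that the probe of $(a,b)$ goes right at a node $S$ and the other probe goes left. By (S2), the only link assertions of $S$ between individuals represented by $a$ and by $b$ are those derived in the probe so far. The rejected left conclusion is also a link assertion between $a$ and $b$. Replacing $(a,b)$ by $(a',b')$ turns all of these into assertions of $\B$, which are true in $\M$. Make $(a,b)$ imitate $(a',b')$. By Lemma~\ref{l:retype}, the result satisfies $S$ and the rejected conclusion, a contradiction.
\end{proof}

\begin{lemma}\label{l:quiet}
Whether a full probe is quiet depends only on its parameters and its outcome. If a full probe of $(a,b)$ is not quiet, then the profile of $a$ or of $b$ changes.
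\end{lemma}

\begin{proof}
Let $S$ be the settled node before the probe, and let $\lambda$ denote profiles in $S$. Let $O$ be the set of link assertions between $a$ and $b$ derived in the probe. We use the following \emph{repetition principle}. If two branching rule applications on $\B$ have the same left conclusion, up to individuals already asserted equal, then $\B$ takes the same side at both. For if it first went left, that conclusion is entailed from then on. If it first went right, that conclusion stays unsatisfiable with the branch.

Consider these conditions, for $\{x,y\}=\{a,b\}$ and $D\in\Gamma$.
\begin{itemize}
\item[(q1)] If part~1 of the probe rejected $x:\exists R.\{y\}$ and $\neg\exists\neg R.D\in\lambda(x)$, then $\neg D\in\lambda(y)$.
\item[(q2)] If $x:\exists R.\{y\}\in O$, then $\neg\exists R.D\in\lambda(x)$ implies $\neg D\in\lambda(y)$, and $\neg\exists R^{-1}.D\in\lambda(y)$ implies $\neg D\in\lambda(x)$.
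\item[(q3)] If $x:\neg\exists\neg R.\{y\}\in O$, then $\neg\exists\neg R.\{*\}\in\lambda(x)$.
\end{itemize}
They depend only on the parameters and the outcome. If one of them fails, the profile of $a$ or $b$ has grown by the end of the settling. For (q1) this follows from the repetition principle, for (q2) from ($\neg\exists$) or ($\neg\exists^{-1}$), and for (q3) from the definition of flags.

Assume that all three hold. A \emph{copy} is a member of $O$ in which $a$ and $b$ are replaced by individuals that they represent. We show by induction that every assertion derived in the probe or the settling is in $S$ or is a copy. This proves that the probe is quiet: copies are not concept assertions, because $a$ and $b$ represent no initial individual, and by (q3) they add no flags.

No individual is introduced, and $\B$ is satisfiable. So by (S1) every equality or inequality derived is already in $S$. Together with (q1), this proves the claim for the probe itself. An instance applied in the settling either has a copy as a premise or is an instance of ($\neg\exists\neg$) for the newly joined pair. The possible cases are as follows.
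\begin{itemize}
\item The rules (refl), ($\exists\id$) and ($\neg\exists\id$) give equalities or inequalities. So do ($\neg\exists$) and ($\neg\exists^{-1}$) if the first premise is a link assertion. If it is a concept assertion, their conclusion is in $S$ by (q2) and (S1).
\item The rules (mon), ($\exists\sqcup$), ($\exists^{-1}$), ($\exists\neg$) and ($\neg\exists\sqcup$) turn copies into copies. For ($\exists\sqcup$) we use the repetition principle.
\item Let ($\neg\exists\neg$) be applied to $u:\neg\exists\neg R.D$ and $v:\{v\}$. By (q3), $\lambda([u])$ contains $\neg\exists\neg R.D$ or the flag for $R$. If $\{[u],[v]\}=\{a,b\}$, then $\B$ takes the side it took in the probe. The conclusion is then a copy, an inequality, or in $S$ by (q1). Otherwise $[u]$ and $[v]$ were joined in $S$, and the first premise is a copy, so $D$ is a singleton. Because of the flag, an instance with the left conclusion $u:\exists R.\{v\}$ was applied before $S$ was settled. The same side is taken again, and the conclusion is in $S$.\qedhere
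\end{itemize}
\end{proof}

We now count failures. The following quantities are all in $2^{O(n)}$.
\begin{align*}
\alpha&=4n+p^2(t+1), & \beta&=2t+tp^2(2\alpha+2n+1),\\
\gamma&=5n+\beta+p^2t, & \delta&=t\bigl(n+2+2\sqrt{n\gamma}\bigr).
\end{align*}

\begin{lemma}\label{l:testers}
There are at most $\beta$ testers and at most $\beta+\beta^2$ failures on $\B$.
\end{lemma}

\begin{proof}
Call a round \emph{regular} if none of its new representatives is a king. At most $t$ rounds are not regular, and each round has at most one failure. Suppose a failure occurs on $(a,b)$, covered by $b'$. The probes of $(a,b)$ and $(a,b')$ are full and have the same parameters, and only the second is quiet. By Lemma~\ref{l:quiet}, their outcomes differ.

\emph{Claim 1. At most $t$ separated pairs consist of testers of the same type.} If $b$ and $b'$ are testers of the same type, they are not kings. By Lemma~\ref{l:det}, $a$ must then be a king. Since $a$ is new, the round is not regular.

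\emph{Claim 2. Let $w$ be new in a round that ends in a failure, and let $\theta$ be a type. Then at most $\alpha$ testers of type $\theta$ are joined to $w$ in (E) and (P) steps.} By (r2), no step before the failure expands a tester or changes its profile. So the (E) steps in question expand $w$, and there are at most $n$ of them. The (P) steps in question that are not quiet change the profile of $w$, by Lemma~\ref{l:quiet}, and there are at most $3n$ of them. Now consider the quiet (P) steps on pairs $(w,x)$ with fixed parameters and $\tp(x)=\theta$. None of these pairs was covered when it was probed, so these testers $x$ are pairwise separated. By Claim~1 there are at most $t+1$ of them. There are at most $p^2$ choices of parameters, which proves the claim.

The \emph{kind} of a tester $x$ is the triple $(\tp(x),\sigma_x,\tau_x)$. There are at most $tp^2$ kinds. At most $2t$ testers are kings or are appointed in rounds that are not regular. Let $a$ be any other tester. It is appointed after a failure on $(a,w)$, covered by $w'$, with parameters $(\sigma,\tau)$, and none of $a,w,w'$ is a king.

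Let $x$ be an earlier tester of the same kind. It has the type of $a$, so it is not a king. At the first (F) step of the round, $w$ had the profile $\tau$ and no (T) step was possible. The same was true of $w'$ at the (P) step on $(a,w')$. Hence $x$ was joined to both $w$ and $w'$ in (E), (T) or (P) steps. By Claim~2, for all but $2\alpha$ of these testers $x$, both were (T) steps. In that case Lemma~\ref{l:det} shows that $(x,w)$ has the outcome of $(a,w)$, and $(x,w')$ has the outcome of $(a,w')$. These two outcomes differ. As $w'$ resembles $w$, this happens for at most $2n$ testers. So at most $2\alpha+2n$ testers of the kind of $a$ precede $a$, and the bound $\beta$ follows.

Each failure appoints a tester or separates two testers that were not separated before. This gives the second bound.
\end{proof}

\begin{lemma}\label{l:growth}
If there are $N$ representatives at the end of a round, at most $\delta\sqrt N$ of them are new.
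\end{lemma}

\begin{proof}
First we show that two new representatives $w\ne w'$ of the same type always resemble each other. They are not kings, so neither is a sole witness for a tester. If a tester $x$ gives different outcomes on them, then $(x,w)$ or $(x,w')$ is critical by Lemma~\ref{l:det}. Hence $x$ is a sole witness for $w$ or for $w'$, and there are at most $2n$ such $x$.

Next we count the pairs of distinct representatives joined in the (E), (T) and (P) steps of the round. The (E) steps join at most $2nN$ pairs, including those of a new and an initial representative. At most $\beta N$ pairs contain a tester. At most $3nN$ of the (P) steps are not quiet. There remain the quiet (P) steps on pairs $(a,w)$ with $w$ new. For fixed $a$ and fixed parameters, the representatives $w$ have distinct types, since otherwise the later pair would have been covered. So there are at most $p^2tN$ such steps. The total is at most $\gamma N$.

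Kings create at most $nt$ representatives. Fix a type, and let $w_1,\dots,w_m$ be the new representatives of that type whose creators are not kings, in order of age. By Lemma~\ref{l:reuse}, the creator of $w_j$ is already joined to $w_1,\dots,w_{j-1}$. This gives at least $j-2$ pairs of distinct representatives. Each contains a new representative and was joined before an (E) step, so it is among the pairs counted above. A given pair arises for at most $2n$ indices $j$, because each of its members creates at most $n$ representatives. For $m\geq2$ we obtain
\[
\tfrac12(m-1)(m-2)\le 2n\gamma N,
\]
and therefore $m\le 2+2\sqrt{n\gamma N}$. Summing over all types, there are at most $nt+t(2+2\sqrt{n\gamma N})\le\delta\sqrt N$ new representatives.
\end{proof}

\begin{theorem}[Termination]\label{t:open}
If $C$ is satisfiable, the left-most open branch has $2^{O(n)}$ rounds and length $2^{O(n)}$.
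\end{theorem}

\begin{proof}
Suppose round $r$ ends by (r1). By Lemmas~\ref{l:fair} and~\ref{l:growth},
\[
r^2\le\delta\sqrt{n+r^3}\le\delta\sqrt{2nr^3},
\]
so $r\le2n\delta^2$. Each tester is expanded at most $n$ times and changes its profile at most $3n$ times. By Lemma~\ref{l:testers}, at most $4n\beta$ rounds end by (r2), and at most $\beta+\beta^2$ end by (r3). Since rounds are finite, $\B$ finishes after at most $2n\delta^2+4n\beta+\beta+\beta^2+1$ rounds. Lemma~\ref{l:fair} gives the bound on its length.
\end{proof}

\section{A Depth-First Decision Procedure}\label{s:dfs}

\begin{theorem}[Main Theorem]\label{t:main}
The strategy of Section~\ref{s:strategy} is fair, satisfies (c1) and (c2), and selects each rule application in time polynomial in $n$ and the length of the current path. For every \ALBOid{} concept $C$ of length $n$, its tableau has the following properties.
\begin{enumerate}
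\item If $C$ is satisfiable, the left-most open branch is fully expanded, has length $2^{O(n)}$, and defines a model of $C$.
\item Every branch to the left of that branch is closed and has length $2^{2^{O(n)}}$. If $C$ is unsatisfiable, this holds for all branches.
\end{enumerate}
Hence depth-first left-to-right search, with no cut-off and no restarts, decides satisfiability in \ALBOid{} and its sublogics.
\end{theorem}

\begin{proof}
Fairness and the two conditions hold by Lemma~\ref{l:fair}. The bookkeeping can be recomputed from the path in polynomial time. Part~1 follows from Theorem~\ref{t:open} and Lemma~\ref{l:model}.

A branch to the left of $\B$ passes through an unsatisfiable child of a node of $\B$. By Theorem~\ref{t:open}, this child has $2^{O(n)}$ individuals and is reached within $2^{O(n)}$ rounds. If $C$ is unsatisfiable, we take the root instead. By Theorem~\ref{t:closed}, the branch closes within $2^{2^{O(n)}}$ rounds, and Lemma~\ref{l:fair} bounds its length. The search therefore visits a finite part of the tableau. It reaches the end of an open branch iff $C$ is satisfiable.
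\end{proof}

\section{Lower Bounds}\label{s:lower}

The two bounds in Theorem~\ref{t:main} are an exponential apart. We show that this gap belongs to the calculus and not to the strategy.

\begin{theorem}\label{t:lower}
For each $m\ge1$ there are concepts $C'_m$ and $C_m$ of length $O(m^2)$ such that, for every strategy, the following hold.
\begin{enumerate}
\item $C'_m$ is satisfiable, and every fully expanded open branch for it has at least $2^m$ individuals.
\item $C_m$ is unsatisfiable, and every closed tableau for it has a branch with at least $2^{2^m-1}$ individuals.
\end{enumerate}
\end{theorem}

\begin{proof}
Let concept symbols $B_1,\dots,B_m$ give each element a \emph{value} between $0$ and $h=2^m-1$ in binary. Let $\mathit{Zero}$ and $\mathit{Max}$ express the two extreme values. Let $E_i$ be a Boolean combination of these symbols, of length $O(m)$, which says that bit $i$ of the next value modulo $2^m$ is set. Let $\mathit{Inc}$ be the conjunction of all $\neg E_i\sqcup\forall Q_j.B_i$ and $E_i\sqcup\forall Q_j.\neg B_i$, for $1\le i\le m$ and $j\in\{0,1\}$. With a further role symbol $F$, define
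\begin{align*}
G&=(\mathit{Max}\sqcap\exists F.\top)\sqcup(\neg\mathit{Max}\sqcap\exists Q_0.\top),\\
H&=\forall F.\forall F^{-1}.\bigl(\forall Q_0^{-1}.\exists Q_1.\top\ \sqcap\ \forall Q_1^{-1}.\exists F.\top\bigr),\\
C'_m&=\mathit{Zero}\sqcap G\sqcap\Box(\mathit{Inc}\sqcap\forall Q_0.G\sqcap\forall Q_1.G\sqcap H),\\
C_m&=\neg(\neg C'_m\sqcup\exists F.\top).
\end{align*}
Let $\I$ consist of the binary words $s$ of length at most $h$, with value $|s|$, and of an extra element $s^F$ of value $0$ for each word. The role $Q_j$ relates $s$ to $sj$, the role $F$ relates $s$ to $s^F$, and $U$ is empty. Then $C'_m$ holds at the empty word $\varepsilon$. Every model of $C'_m$ realises all $2^m$ values. By~\cite[Sections~5 and~6]{ST}, a fully expanded open branch yields a model whose elements are classes of its individuals. This proves part~1.

In a model of $C'_m$, every element of $G$ has an $F$-successor, by downward induction on its value. This is immediate for the value $h$. An element $d$ of $G$ with smaller value has a $Q_0$-successor, which has an $F$-successor by induction. By $H$, the element $d$ has a $Q_1$-successor. This has an $F$-successor too, and so by $H$ does $d$. Hence $C_m$ is unsatisfiable.

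Take a closed tableau for $C_m$. We follow a branch, letting $a_0$ denote $\varepsilon$ and always choosing an alternative that is true in $\I$. The only existential restrictions that occur positively are $\exists Q_0.\top$, $\exists Q_1.\top$ and $\exists F.\top$. When ($\exists$) is applied, we let the fresh individual denote the unique successor in $\I$. Distinct individuals then denote distinct elements, so (mon) adds nothing. As $U$ is empty, ($\neg\exists\neg$) always goes right, and all links come from ($\exists$).

Say that a word is \emph{done} once $\exists F.\top$ or $\neg\neg\exists F.\top$ has been asserted of an individual denoting it. Until $\varepsilon$ is done, the only false assertions on the branch are $a_0:C_m$ and $a_0:\neg\exists F.\top$. The second cannot yet be a premise of ($\neg\exists$), and neither can take part in a clash. So the branch can be followed, and stays open, until $\varepsilon$ is done. Since the tableau is closed, this point is reached.

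Suppose that a word $s$ with $|s|<h$ is done by then. The first disjunct of $G$ is false at $s$, so the assertion came from $\forall Q_1^{-1}.\exists F.\top$ at $s1$. That concept reaches $s1$ only across an $F$-link from $s1$, so $s1$ is done. Moreover, the individual denoting $s1$ was introduced for $\exists Q_1.\top$ at $s$. This can only have come from $\forall Q_0^{-1}.\exists Q_1.\top$ at $s0$, which requires an $F$-link from $s0$. So $s0$ is done as well. By induction from $\varepsilon$, all $2^h$ words of length $h$ are denoted by individuals on the branch.
\end{proof}

\section{Discussion}\label{s:disc}

The termination proof in~\cite{ST} starts from a small model and follows a branch that agrees with it. That branch can be anywhere in the tableau. Here the branch is dictated by the order of the alternatives, and the model is altered to show that left alternatives are satisfiable. The finite model property is not assumed. An exponential model bound follows from Theorem~\ref{t:main}, though with a much larger constant in the exponent than in~\cite{GKV}.

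Several ingredients have earlier sources. Kings, the duplication of other elements, and the copying of roles between pairs of the same types come from the small model constructions of~\cite{Mor,GKV}. Lemmas~\ref{l:model}, \ref{l:kings} and~\ref{l:retype} adapt these techniques. Adding a distinguishing experiment after each wrong prediction is the idea behind Angluin's algorithm for learning automata~\cite{Ang}. Binary counters are a familiar way to make description logic tableaux doubly exponential; see for example~\cite{MSH}. The point of Theorem~\ref{t:lower} is that no order of rule applications avoids this in the present calculus.

The quantities $t,p,\alpha,\beta,\gamma,\delta$ occur only in the analysis. The strategy itself uses two numbers, the threshold $2n$ and the quota $r^2$. The quota only ensures fairness. When it is reached, the postponed splits are made and the same branch continues. The parameters of a tester are frozen, although its profile may grow. This is what allows it to repeat the experiment that once failed, and it is why Lemma~\ref{l:testers} never has to replace a tester.

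Theorem~\ref{t:main} does not lower the worst-case cost of deciding \ALBOid. A search with the cut-off of~\cite{ST} has exponential depth, and by Theorem~\ref{t:lower} no search that runs every failing branch to a clash can match this. The two methods can be combined: with a cut-off at the bound of Theorem~\ref{t:open}, the search still returns the left-most open branch. We have not tried to optimise the constants, and we make no claim about practical performance.

\section{Conclusion}

The tableau calculus with unrestricted blocking decides \ALBOid{} under ordinary depth-first left-to-right search, provided the rule applications are suitably ordered. This answers the two questions of Schmidt and Tishkovsky. It strengthens their termination theorem from the existence of a finite open branch to an exponential bound on the left-most one. The branches refuted on the way have at most doubly exponential length, and neither bound can be substantially improved.

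\begin{thebibliography}{99}
\bibitem{Ang} D.~Angluin. Learning regular sets from queries and counterexamples. \emph{Information and Computation} 75(2):87--106, 1987.
\bibitem{BS} P.~Baumgartner and R.~A. Schmidt. Blocking and other enhancements for bottom-up model generation methods. In \emph{IJCAR 2006}, LNCS 4130. Springer, 2006.
\bibitem{NP} H.~de~Nivelle and I.~Pratt-Hartmann. A resolution-based decision procedure for the two-variable fragment with equality. In \emph{IJCAR 2001}, LNCS 2083. Springer, 2001.
\bibitem{GKV} E.~Gr\"adel, P.~G. Kolaitis and M.~Y. Vardi. On the decision problem for two-variable first-order logic. \emph{Bulletin of Symbolic Logic} 3(1):53--69, 1997.
\bibitem{LS} C.~Lutz and U.~Sattler. The complexity of reasoning with Boolean modal logics. In \emph{Advances in Modal Logic}, volume~3, 2002.
\bibitem{Mor} M.~Mortimer. On languages with two variables. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 21:135--140, 1975.
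\bibitem{MSH} B.~Motik, R.~Shearer and I.~Horrocks. Hypertableau reasoning for description logics. \emph{Journal of Artificial Intelligence Research} 36:165--228, 2009.
\bibitem{Rek} H.~Reker. PhD thesis, The University of Manchester, 2011. Cited after~\cite{ST}.
\bibitem{ST07} R.~A. Schmidt and D.~Tishkovsky. Using tableau to decide expressive description logics with role negation. In \emph{ISWC/ASWC 2007}, LNCS 4825, pages 438--451. Springer, 2007.
\bibitem{ST08} R.~A. Schmidt and D.~Tishkovsky. A general tableau method for deciding description logics, modal logics and related first-order fragments. In \emph{IJCAR 2008}, LNCS 5195, pages 194--209. Springer, 2008.
\bibitem{ST} R.~A. Schmidt and D.~Tishkovsky. Using tableau to decide description logics with full role negation and identity. arXiv:1208.1476, 2012. Journal version in \emph{ACM Transactions on Computational Logic} 15(1), 2014. All references here are to the arXiv version.
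\bibitem{SW} R.~A. Schmidt and U.~Waldmann. Modal tableau systems with blocking and congruence closure. In \emph{TABLEAUX 2015}. Springer, 2015.
\end{thebibliography}

\end{document}
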